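\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm,natbib,enumitem}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\|{#1}\|}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\rank{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{How many moments does the regression $F$-test need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the classical $F$-test has the correct asymptotic size if neither the covariates nor the errors are close to Gaussian. The dimensions $p_0<p<n$ of the null and full models are unrestricted. Suppose that the covariates are affine functions of independent variables with $a$ finite moments and that the errors have $b$ finite moments, where $a,b\in[2,4]$. The test is asymptotically exact for all such laws, uniformly over dimensions and linear hypotheses, if and only if $1/a+1/b\le 3/4$ and $2a+b\ge 8$. Thus four moments on either side suffice when the other side has finite variance, and so do $8/3$ moments on both sides. Outside this region we find the exact order of the number of restrictions that can be tested when $p/n$ is bounded away from one; with more restrictions, the size can approach $1/2$ at every nominal level. For log-concave covariates, finite error variance is enough in all dimensions. These results follow from a necessary and sufficient condition for validity under a fixed design, and from a finite-sample concentration inequality for leverage scores that holds down to one residual degree of freedom.
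\end{abstract}

\section{Introduction}

Let
\[
Y=X\beta^0+\varepsilon,
\]
where $X$ is an $n\times p$ design matrix with $p<n$, and let $H_0$ be the hypothesis that the last $p-p_0$ coordinates of $\beta^0$ vanish. Every linear hypothesis takes this form after reparametrisation. If $\mathrm{RSS}_0$ and $\mathrm{RSS}$ are the residual sums of squares in the null and full models, then the $F$-test refers
\[
\F:=\frac{(\mathrm{RSS}_0-\mathrm{RSS})/(p-p_0)}{\mathrm{RSS}/(n-p)}
\]
to the $F_{p-p_0,n-p}$ distribution. Whether this calibration survives non-normality has been debated since \citet{pearson}; see the survey in \citet{leibickel}.

\citet{xia} recently proved that the test is doubly robust, in the sense that its size is nearly correct if either the design or the error vector is nearly rotationally invariant in Wasserstein distance. This describes a neighbourhood of the cases in which the test is exact. Ordinary non-Gaussian data need not enter that neighbourhood as $n$ grows. For instance, if the errors have a fixed standardised non-Gaussian law, then the empirical distribution of the coordinates of $n^{1/2}\varepsilon/\norm{\varepsilon}_2$ converges to that law, so $\varepsilon/\norm{\varepsilon}_2$ stays at a positive distance from the uniform distribution on the sphere. For such data, \citet{xia} establish validity when $p$ is fixed. The results known to us for a number of restrictions comparable to $n$ require at least four error moments and $\limsup p/n<1$, together with conditions on the design that we review in Section~\ref{sec:related}.

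Our main result gives the exact moment requirements, with no restriction on the dimensions. Let the covariates be affine functions of independent and identically distributed variables with $a$ moments, and let the errors have $b$ moments, where $a,b\in[2,4]$. Corollary~\ref{cor:all} states that the $F$-test is asymptotically exact for all such laws, uniformly over $0\le p_0<p<n$, if and only if
\begin{equation}\label{eq:region}
\frac1a+\frac1b\le\frac34\qquad\text{and}\qquad 2a+b\ge8.
\end{equation}
The boundary of this region passes through $(4,2)$, $(8/3,8/3)$ and $(2,4)$. The test is therefore doubly robust in a sense that makes no reference to normality: given finite variances, it is valid in every dimension as soon as \emph{either} the covariates \emph{or} the errors have a finite fourth moment. Theorem~\ref{thm:random} gives the number of restrictions that can be tested for every other pair $(a,b)$, and Theorem~\ref{thm:logconcave} treats log-concave covariates, which need have no independent components.

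The proofs have two ingredients. Theorem~\ref{thm:fixed} characterises the deterministic designs for which the test is valid under every error law with $b$ moments. The criterion involves only the leverage scores of the two models. Theorem~\ref{thm:leverage} then bounds the fluctuations of these scores for a random design, at every sample size and for all $p_0<p<n$. All proofs are in Section~\ref{sec:proofs}.

\subsection{Notation}

We write $[n]:=\{1,\dots,n\}$ and $x\wedge y:=\min(x,y)$. The symbols $\norm{\cdot}_2$, $\norm{\cdot}_{\mathrm F}$ and $\norm{\cdot}_{\mathrm{op}}$ denote the Euclidean, Frobenius and operator norms, $\preceq$ is the positive semidefinite order, and $\norm{U}_{L^s}:=(\E|U|^s)^{1/s}$. Projections are orthogonal. A random vector $z$ is \emph{isotropic} if $\E(zz^\top)=I$; it need not be centred. For $b\ge2$, let $\M_b$ be the set of laws on $\R$ with mean zero, variance one and finite $b$th absolute moment. Throughout,
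\[
q:=p-p_0,\qquad m:=n-p,\qquad N:=n-p_0=q+m,\qquad k:=q\wedge m.
\]
The dimensions may depend on $n$, and limits are taken as $n\to\infty$, possibly along a subsequence. The positive constants $c,C$ may change from line to line.

\section{Main results}

We work under $H_0$. The errors $\varepsilon_1,\dots,\varepsilon_n$ are independent of each other and of $X$, with a common law $\nu\in\M_2$; the scale is immaterial. We set $\F:=0$ if $\mathrm{RSS}_0=0$, and $\F:=\infty$ if $\mathrm{RSS}=0<\mathrm{RSS}_0$. For $X$ of full column rank and $\F^*\sim F_{q,m}$, define the conditional Kolmogorov distance
\[
\Delta(X,\nu):=\sup_{t\in\R}\,\bigl|\Pr(\F\le t\,|\,X)-\Pr(\F^*\le t)\bigr|.
\]
If $\rank X<p$, then no test is performed and we set $\F:=0$ and $\Delta(X,\nu):=0$. Writing $f_\alpha$ for the upper $\alpha$-quantile of $F_{q,m}$, we have
\begin{equation}\label{eq:size}
|\Pr(\F>f_\alpha)-\alpha|\le\E\Delta(X,\nu)+\Pr(\rank X<p).
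\end{equation}

Let $P$ and $P_0$ be the projections onto the span of all columns of $X$ and of its first $p_0$ columns. Put $h_i:=(P-P_0)_{ii}$ and $r_i:=(I_n-P)_{ii}$, and define the \emph{leverage contrast} $\theta\in\R^n$ by
\begin{equation}\label{eq:theta}
\theta_i:=\Bigl(\frac{qm}{N}\Bigr)^{1/2}\Bigl(\frac{h_i}{q}-\frac{r_i}{m}\Bigr).
\end{equation}
It compares the share of observation $i$ in the numerator of $\F$ with its share in the denominator. We always have $|\theta_i|\le k^{-1/2}$, and $\sum_i\theta_i=0$ when $X$ has full column rank.

\subsection{Necessary and sufficient conditions for a fixed design}\label{sec:fixed}

Let $\psi(x):=\max(-1,x\wedge1)$, and for $t\ge0$ and $b\in[2,4]$ define
\[
V(t):=\sum_{i=1}^n\psi(t\theta_i)^2,\qquad H(t):=\sum_{i=1}^n\psi(t\theta_i),\qquad M_b(\theta):=\sup_{t>0}\frac{V(t)+|H(t)|}{t^{b/2}}.
\]

\begin{theorem}\label{thm:fixed}
Let $b\in[2,4]$, and consider any sequence of deterministic designs of full column rank with $N\to\infty$. Then $\Delta(X,\nu)\to0$ for every $\nu\in\M_b$ if and only if
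\begin{equation}\label{eq:criterion}
\norm{\theta}_2\to0\qquad\text{and}\qquad M_b(\theta)=O(1).
\end{equation}
\end{theorem}

Both $\psi(x)^2$ and $|x-\psi(x)|$ are at most $|x|^{b/2}$, and $\sum_i\theta_i=0$. Hence
\begin{equation}\label{eq:sandwich}
\sup_{x>0}\,x^{b/2}\,\#\{i:|\theta_i|>x\}\le M_b(\theta)\le2\sum_{i=1}^n|\theta_i|^{b/2}.
\end{equation}
For $2<b<4$, integrating the counting function shows that $M_b(\theta)$ is also at most a constant multiple of the left-hand side. The second condition in~\eqref{eq:criterion} then says that $\theta$ is bounded in weak $\ell_{b/2}$. That condition is redundant when $b=4$. It is also redundant when $k$ is bounded, because $\sum_i|\theta_i|\le2k^{1/2}$. In particular, for bounded $q$ the criterion reduces to the familiar condition $\max_ih_i\to0$.

\begin{example}
In the one-way layout with $p$ groups, the test of equal means has $\theta_i=\{N/(qm)\}^{1/2}(1/n_j-p/n)$ for an observation in a group of size $n_j$. Balanced layouts have $\theta=0$, so finite variance suffices for any number of groups. Suppose instead that $g\le p/2$ groups have size three and the others have size two. Then $3g$ of the $|\theta_i|$ have order $n^{-1/2}$ and the rest have order $gn^{-3/2}$. By~\eqref{eq:sandwich}, for $b\in[2,4)$ the test is valid for all $\nu\in\M_b$ exactly when $g=O(n^{b/4})$.
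\end{example}

\subsection{Sharp moment thresholds for random designs}\label{sec:random}

Now let the rows of $X$ be
\begin{equation}\label{eq:model}
X_i=\Gamma\binom{1}{Z_i},\qquad i\in[n],
\end{equation}
where $Z_1,\dots,Z_n$ are independent and identically distributed in $\R^d$, and $\Gamma$ is a deterministic $p\times(d+1)$ matrix of rank $p$. Both $d$ and $\Gamma$ are arbitrary and may depend on $n$. The model thus allows an intercept, any mean and covariance, and any linear hypothesis. We call it a \emph{$\mu$-design} if the coordinates of $Z_i$ are independent with law $\mu\in\M_2$. For the designs of this subsection, the last term in~\eqref{eq:size} is zero if $\mu$ has no atoms or $Z_i$ has a density, and is $O(m^{-6})$ in general by Lemma~\ref{lem:least}.

Define
\begin{equation}\label{eq:rho}
\rho_{a,b}(n,k):=\frac{k^{(a\wedge b)/a-b/4}}{n^{(a\wedge b)/2-1}}.
\end{equation}

\begin{theorem}\label{thm:random}
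Let $a,b\in[2,4]$, and let $0\le p_0<p<n$ be arbitrary sequences.
\begin{enumerate}[label=(\alph*)]
\item If $\rho_{a,b}(n,k)$ is bounded, then $\E\Delta(X,\nu)\to0$ for every $\mu\in\M_a$, every $\nu\in\M_b$ and every sequence of $\mu$-designs.
\item If $\rho_{a,b}(n,k)$ is unbounded and $\limsup p/n<1$, then there are symmetric laws $\mu\in\M_a$ and $\nu\in\M_b$, not depending on $n$, with the following property. When $X$ has independent entries with law $\mu$, there is a subsequence along which
\[
\Pr(\F>f_\alpha)\to\frac12\qquad\text{for every }\alpha\in(0,1).
\]
\end{enumerate}
\end{theorem}

When $a=b<4$, the condition in (a) is $k=O(n^{(2a-4)/(4-a)})$. With finite variances alone, one may therefore test any bounded number of restrictions, however many nuisance parameters are present. This includes the $t$-test with $p=n-1$. By (b), when $p/n$ is bounded away from one, finite variances guarantee validity for no unbounded number of restrictions. With $5/2$ moments the limit is of order $n^{2/3}$, and at $8/3$ moments it disappears.

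\begin{corollary}\label{cor:all}
Let $a,b\in[2,4]$. We have
\[
\sup_{0\le p_0<p<n}\ \sup_{\mu\text{-designs}}\E\Delta(X,\nu)\to0
\]
for every $\mu\in\M_a$ and $\nu\in\M_b$ if and only if~\eqref{eq:region} holds.
\end{corollary}

The two inequalities in~\eqref{eq:region} correspond to two ways in which the test can fail. Informally, when $q$ and $m$ both have order $n$, observation $i$ distorts the test if its excess leverage multiplied by $\varepsilon_i^2$ exceeds $n^{1/2}$. A typical row can have excess leverage $n^{2/a-1}$, and the largest squared error can be $n^{2/b}$. This gives the first inequality. Alternatively, about $n^{2-a/2}$ rows can contain an entry of size $n^{1/2}$, and so have excess leverage of order one. The largest squared error in these rows can be $n^{(4-a)/b}$, which gives the second. The region is not symmetric: it contains $(a,b)=(3,12/5)$ but not $(12/5,3)$.

Independent components are not essential for the positive results.

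\begin{theorem}\label{thm:logconcave}
For every $\nu\in\M_2$, we have $\sup\E\Delta(X,\nu)\to0$, where the supremum is over all $0\le p_0<p<n$ and all designs~\eqref{eq:model} in which $Z_1$ has a log-concave density.
\end{theorem}

\subsection{Concentration of leverage scores in every dimension}\label{sec:leverage}

Suppose that the rows of $X$ are independent copies of an isotropic vector $z\in\R^p$. We use two conditions, each required for every projection $\Pi$ of rank $L\in[p]$:
\begin{align}
\Pr\bigl(\norm{\Pi z}_2^2\le L/K\bigr)&\le(1+L/K)^{-12},\label{eq:A1}\\
\bigl\|\,\norm{\Pi z}_2^2-L\,\bigr\|_{L^s}&\le w(L).\label{eq:A2}
\end{align}
Here $K\ge1$, $s\in[1,3]$, and $w:\N\to[1,\infty)$ is non-decreasing with $w(L)/L$ non-increasing. Condition~\eqref{eq:A1} is a mild lower tail bound that permits discrete laws, while~\eqref{eq:A2} is a thin-shell condition. Lemmas~\ref{lem:product} and~\ref{lem:logconcave} verify them for the designs above.

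\begin{theorem}\label{thm:leverage}
Under~\eqref{eq:A1} and~\eqref{eq:A2}, there is a constant $C$ depending only on $K$ such that, for all $0\le p_0<p<n$ and $i\in[n]$,
\[
\norm{nh_i-q}_{L^s}\le Cw(q),\qquad\norm{nr_i-m}_{L^s}\le Cw(m),\qquad\norm{nr_i}_{L^6}\le Cm.
\]
Consequently,
\begin{equation}\label{eq:thetabound}
\norm{\theta_i}_{L^s}\le\frac{Cw(k)}{nk^{1/2}}.
\end{equation}
\end{theorem}

Thus $nh_i$ obeys the same bound as the squared length of a fixed $q$-dimensional projection of $z$, however badly conditioned $X$ may be. The order cannot be improved in general. For Gaussian rows we may take $s=2$ and $w(L)=(2L)^{1/2}$, while $h_i\sim\mathrm{Beta}\bigl(\frac q2,\frac{n-q}{2}\bigr)$ gives $\Var(nh_i)=2q(n-q)/(n+2)$.

\section{Related work and discussion}\label{sec:related}

The exactness of the $F$-test when either the design or the errors are rotationally invariant is treated by \citet{wen}, \citet{xia} and \citet{zhang}. The finite-sample stability bounds of \citet{xia} need no moments and no independence between observations, so they cover situations that our results do not.

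The role of the leverage scores goes back to \citet{boxwatson}, and the case $\theta=0$ is the quadratic balance of \citet{atiqullah}. \citet{huber} and \citet{arnold} obtained asymptotic validity from vanishing maximal leverage. With many regressors and at least four error moments, \citet{calhoun} and \citet{anatolyev} showed that the test is valid for asymptotically balanced designs, and Calhoun gave a variance correction for unbalanced ones. The case $b=4$ of Theorem~\ref{thm:fixed} is essentially known in the regimes that they study. The new part is the exact criterion for $b<4$, which holds in all regimes with $N\to\infty$. Its proof combines the invariance principle for multilinear forms \citep{rotar} with a weak law for weighted sums. Counting functions of the weights, as in~\eqref{eq:sandwich}, appear in the strong law of \citet{jamison}.

For random designs, the closest results are those of \citet{wangcui} and \citet{steinberger}. For non-Gaussian covariates, Steinberger assumes fourth moments of both covariates and errors, $\limsup p/n<1$, $q\to\infty$ and $p_0/n\to0$. For general hypotheses he assumes Gaussian covariates, and conjectures that this is unnecessary. Corollary~\ref{cor:all} and Theorem~\ref{thm:logconcave} confirm this for the null distribution in our two design classes, and remove all of the dimension conditions. His framework also allows local alternatives and some dependence between errors and covariates, which we do not treat. \citet{anatolyevyaskov} study when the leverage scores of a random design are asymptotically constant, and \citet{leibickelelkaroui} prove asymptotic normality of individual coefficient estimates when $p/n$ tends to a limit in $(0,1)$. We know of no earlier sharp moment threshold for the $F$-test with a growing number of restrictions.

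The proof of Theorem~\ref{thm:leverage} borrows several ideas from random matrix theory. Conditions on all projections of a row were used by \citet{srivastava}, and resolvents near the hard edge by \citet{cacciapuoti}. The second half of Lemma~\ref{lem:least} is the small-ball method of \citet{koltchinskii}. For independent entries, the order of the least singular value in that lemma is due to \citet{rudelson} and, with heavy tails, to \citet{livshyts}. The bound on $r_i$ when $m=1$ is a form of the delocalisation proved for sub-Gaussian entries by \citet{nguyen}. We need versions for rows with dependent coordinates, and prove them directly.

Our conclusions on the size of the test are asymptotic, and we give no rate of convergence. The thresholds are sharp over moment classes; particular laws, such as the Gaussian, can do better. Finally, Theorem~\ref{thm:random}(b) does not cover $p/n\to1$, so for $(a,b)$ outside~\eqref{eq:region} we have only a sufficient condition in that regime.

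\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\def\thesection{S\arabic{section}}
\def\theequation{S\arabic{equation}}
\def\thetheorem{S\arabic{theorem}}

\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Proof of the fixed design criterion in Section~\ref{sec:fixed}}\label{sec:prooffixed}

For $X$ of full column rank, let
\[
A:=\Bigl(\frac{qm}{N}\Bigr)^{1/2}\Bigl(\frac{P-P_0}{q}-\frac{I_n-P}{m}\Bigr),
\]
so that $A_{ii}=\theta_i$ and $\norm{A}_{\mathrm F}=1$. Put $D(\varepsilon):=\sum_i\theta_i\varepsilon_i^2$ and $W(\varepsilon):=\sum_{i\ne j}A_{ij}\varepsilon_i\varepsilon_j$. With $0/0:=0$, the variable
\[
U:=\Bigl(\frac{N^3}{qm}\Bigr)^{1/2}\biggl(\frac{\norm{(P-P_0)\varepsilon}_2^2}{\norm{(I_n-P_0)\varepsilon}_2^2}-\frac qN\biggr)
\]
is a strictly increasing function of $\F$. Writing $\hat\sigma^2:=\norm{(I_n-P_0)\varepsilon}_2^2/N$, we have
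\begin{equation}\label{eq:decomp}
\hat\sigma^2U=D(\varepsilon)+W(\varepsilon),\qquad\E W(\varepsilon)^2=2(1-\norm{\theta}_2^2).
\end{equation}
If $N\to\infty$, then $\hat\sigma^2\to1$ in probability for each $\nu\in\M_2$, by Lemma~\ref{lem:product}(a).

Let $U^*$ be the version of $U$ for the error vector $g\sim N_n(0,I_n)$. With independent chi-squared variables, $g^\top Ag$ is distributed as
\[
\Bigl(\frac mN\Bigr)^{1/2}\frac{\chi_q^2-q}{q^{1/2}}-\Bigl(\frac qN\Bigr)^{1/2}\frac{\chi_m^2-m}{m^{1/2}}.
\]
Hence every subsequence has a further subsequence along which $U^*$ converges in distribution, either to $N(0,2)$ or to $\pm(\chi_j^2-j)/j^{1/2}$ for some $j$. These limits are continuous and have second moment $2$. By P\'olya's theorem, $\Delta(X,\nu)\to0$ if and only if $U$ has the same limit as $U^*$ along every such subsequence.

For independent copies $\xi_1,\dots,\xi_n$ of a variable $\xi\ge0$, put $D':=\sum_i\psi(\theta_i\xi_i)$. Then
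\begin{equation}\label{eq:three}
\E\,\#\{i:|\theta_i\xi_i|>1\}\le\E V(\xi),\qquad\E D'=\E H(\xi),\qquad\Var(D')\le\E V(\xi).
\end{equation}
Also, by~\eqref{eq:sandwich} with $b=4$,
\begin{equation}\label{eq:smallt}
V(t)+|H(t)|\le2t^2\norm{\theta}_2^2\le2t^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\emph{Sufficiency.} Take $\xi_i=\varepsilon_i^2$. By~\eqref{eq:criterion} and~\eqref{eq:smallt}, $V(t)+|H(t)|$ tends to zero for each $t$ and is at most $Ct^{b/2}$. By dominated convergence, the three quantities in~\eqref{eq:three} tend to zero. Thus $D(\varepsilon)\to0$ in probability, and the same holds for $D(g)$.

It remains to compare $W(\varepsilon)$ with $W(g)$. Let $\sigma_i^2:=(A^2)_{ii}$, so that $\sum_i\sigma_i^2=1$. If $q\le m$, then
\[
\sigma_i^2=\frac mN\Bigl(\frac{h_i}{q}-\frac{r_i}{m}\Bigr)+\frac{r_i}{m}\le|\theta_i|+\frac2N.
\]
The same bound holds for $q>m$ by symmetry, so $\max_i\sigma_i\to0$. Truncate each $\varepsilon_i$ at a fixed level and standardise it to obtain $\varepsilon_i'$, and let $\kappa:=\E(\varepsilon_1\varepsilon_1')$. By orthogonality,
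\[
\E\{W(\varepsilon)-W(\varepsilon')\}^2\le4(1-\kappa^2),
\]
and $\kappa\to1$ as the truncation level increases. Now replace the coordinates of $\varepsilon'$ by those of $g$, one at a time. The form $W$ is affine in its $i$th argument, and at each stage its slope has fourth moment at most $C\sigma_i^4$. Since the first two moments match, Taylor's theorem gives
\[
|\E\phi(W(\varepsilon'))-\E\phi(W(g))|\le C\sum_{i=1}^n\sigma_i^3\le C\max_i\sigma_i\to0
\]
for each $\phi$ with three bounded derivatives. Here $C$ depends on $\phi$ and on the law of $\varepsilon_1'$. It follows that $W(\varepsilon)$ and $W(g)$ have the same subsequential limits. By~\eqref{eq:decomp}, so do $U$ and $U^*$.

\medskip\noindent\emph{Necessity.} For Rademacher errors, $D(\varepsilon)=0$. Thus every subsequence has a further subsequence along which $W(\varepsilon)$ converges to a law with second moment $2$. Fatou's lemma and~\eqref{eq:decomp} give $\norm{\theta}_2\to0$.

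To bound $M_b(\theta)$ we use the following fact. Suppose that $\phi_n$ are bounded Borel functions on $[0,\infty)$, and that $\sup_n|\E\phi_n(\xi)|<\infty$ for every $\xi\ge0$ with $\E\xi^{b/2}<\infty$. Then
\begin{equation}\label{eq:BS}
\sup_n\,\sup_{t\ge0}\frac{|\phi_n(t)|}{1+t^{b/2}}<\infty.
\end{equation}
This is the uniform boundedness principle for the functionals $\lambda\mapsto\int\phi_n\,d\lambda$ on the Banach space of signed measures with norm $\int(1+t^{b/2})\,d|\lambda|(t)$.

Fix such a $\xi$, not almost surely zero, and apply the hypothesis to the symmetric errors $\pm(\xi_i/\E\xi)^{1/2}$. Then $U$ is tight, so $\sum_i\theta_i\xi_i$ is tight by~\eqref{eq:decomp}. Its characteristic function therefore has modulus at least $1/2$ on an interval $[0,t_0]$ not depending on $n$. If $\xi'$ is an independent copy of $\xi$, then the inequality $1-x\le-\log x$ gives
\[
\sum_{i=1}^n\E\bigl\{1-\cos\bigl(t\theta_i(\xi-\xi')\bigr)\bigr\}\le\log4,\qquad t\in[0,t_0].
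\]
Average over $t$ and use $1-\sin(t_0x)/(t_0x)\ge c\,\psi(x)^2$ to see that $\E V(|\xi-\xi'|)$ is bounded. Moreover, $V(\xi)\le2V(|\xi-\xi'|)+2\xi'^2$. Taking expectations on the event that $\xi'$ is at most its median shows that $\E V(\xi)$ is bounded. By~\eqref{eq:BS} for $t\ge1$ and~\eqref{eq:smallt} for $t<1$, we obtain $V(t)\le Ct^{b/2}$ for all $t$ and $n$.

Consequently, $\Pr(\max_i|\theta_i\xi_i|>x)\le\E V(\xi/x)\le Cx^{-b/2}$. Together with the first bound in~\eqref{eq:three}, this shows that $\sum_i\theta_i\xi_i-D'$ is tight. Hence $D'$ is tight. Its variance is bounded, so its mean $\E H(\xi)$ is bounded too. A second application of~\eqref{eq:BS} and~\eqref{eq:smallt} gives $|H(t)|\le Ct^{b/2}$, as required.
\end{proof}

\subsection{Proof of the leverage bounds in Section~\ref{sec:leverage}}

In this subsection, $z_1,\dots,z_n$ are independent copies of an isotropic vector $z$ satisfying~\eqref{eq:A1}, and constants depend only on $K$.

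\begin{lemma}\label{lem:matrices}
Let $0\preceq A\preceq I_p$ be deterministic and let $L\in\N$.
\begin{enumerate}[label=(\alph*)]
\item If $\tr A\ge L$, then $\Pr\bigl(z^\top Az\le L/(2K)\bigr)\le CL^{-12}$.
\item If $\tr A\le L$ and~\eqref{eq:A2} holds, then $\norm{z^\top Az-\tr A}_{L^s}\le w(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After scaling $A$ down, we may assume that $\tr A=L$. The extreme points of $\{x\in[0,1]^p:\sum_jx_j=L\}$ are $0$--$1$ vectors, so $A=\sum_j\lambda_j\Pi_j$ is a convex combination of projections of rank $L$. If $z^\top Az\le L/(2K)$, then the indices $j$ with $\norm{\Pi_jz}_2^2\le L/K$ have total weight at least $1/2$. Now apply Markov's inequality and~\eqref{eq:A1}.

(b) In the same way, $A$ is a convex combination of projections of rank at most $L$, and Minkowski's inequality applies.
\end{proof}

For $J\subseteq[n]$, $i\in J$ and $t>0$, define
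\[
S_J:=\sum_{j\in J}z_jz_j^\top,\qquad\ell_J(t):=t\tr\{(S_J+tI)^{-1}\},\qquad r_{i,J}(t):=\frac{1}{1+z_i^\top(S_{J\setminus\{i\}}+tI)^{-1}z_i}.
\]
We omit $J$ when $J=[n]$. The Sherman--Morrison formula gives $r_{i,J}(t)=1-z_i^\top(S_J+tI)^{-1}z_i$. Therefore $r_i(t)$ decreases to $r_i$ as $t\downarrow0$, whatever the rank of $X$, and
\begin{equation}\label{eq:trace}
\sum_{i\in J}r_{i,J}(t)=|J|-p+\ell_J(t).
\end{equation}
Deleting an index from $J$ increases $t(S_J+tI)^{-1}$ by a positive semidefinite matrix whose rank and norm are at most one. It thus increases $\ell_J(t)$ by an amount in $[0,1]$.

\begin{lemma}\label{lem:ridge}
Suppose only that $n\ge p$. For every integer $L\ge\max(m,1)$ and $0<t\le128L^2/n$,
\[
\Pr\bigl(nr_i(t)>256KL\bigr)\le CL^{-12}\qquad\text{and}\qquad\norm{nr_i(t)}_{L^6}\le CL.
\]
\end{lemma}

\begin{proof}
The second bound follows from the first, applied to all integers at least $L$. The first is trivial if $L>n/8$. By monotonicity, we may therefore assume that $L\le n/8$ and $t=128L^2/n$. We claim that
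\begin{equation}\label{eq:elllower}
\Pr\bigl(\ell(t)\le L\bigr)\le2^{-L}.
\end{equation}
Call an index $j$ \emph{large} if $z_j^\top(S_{[n]\setminus\{j\}}+tI)^{-1}z_j>16L/t$. Suppose that $\ell(t)\le L$. Then $\sum_jr_j(t)\le2L$ by~\eqref{eq:trace}, so at most $2L(1+16L/t)\le n/2$ indices are not large. Let $J$ be any set of $L$ large indices, and let $R_J:=(S_{[n]\setminus J}+tI)^{-1}$. Then $\tr R_J\le2L/t$ and $R_J\succeq(S_{[n]\setminus\{j\}}+tI)^{-1}$ for $j\in J$. Hence
\begin{equation}\label{eq:Jevent}
z_j^\top R_Jz_j>8\tr R_J\qquad\text{for all }j\in J.
\end{equation}
For a fixed set $J$, the vectors $(z_j)_{j\in J}$ are independent of each other and of $R_J$. By isotropy and Markov's inequality, \eqref{eq:Jevent} has probability at most $8^{-L}$. Counting the sets $J$ for which it holds, we find that
\[
\binom{\lceil n/2\rceil}{L}\Pr\bigl(\ell(t)\le L\bigr)\le\binom nL8^{-L}.
\]
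The ratio of the two binomial coefficients is at most $4^L$, and~\eqref{eq:elllower} follows.

If $\ell(t)>L$, then $A:=t(S_{[n]\setminus\{i\}}+tI)^{-1}$ has trace greater than $L$. As $A$ is independent of $z_i$, Lemma~\ref{lem:matrices}(a) shows that $z_i^\top Az_i>L/(2K)$ outside an event of probability at most $2^{-L}+CL^{-12}$. In that case $r_i(t)\le2Kt/L=256KL/n$.
\end{proof}

\begin{lemma}\label{lem:least}
If $m\ge1$, then with probability at least $1-Cm^{-6}$ the matrix $S$ is invertible, $\norm{S^{-1}}_{\mathrm{op}}\le Cn/m^2$ and $\tr(S^{-1})\le Cn/m$.
\end{lemma}

\begin{proof}
We first show that $S_{[p]}$ has few small eigenvalues, and then that the other $m$ rows remove them. Let $L\in\N$ and $t:=L^2/(4Kn)$. By Lemma~\ref{lem:matrices}(a), the event
\[
B_i:=\bigl\{\ell_{[p]\setminus\{i\}}(t)>L,\ r_{i,[p]}(t)>L/(2n)\bigr\}
\]
has probability at most $CL^{-12}$ for each $i\in[p]$. If $\ell_{[p]}(t)>L$, then~\eqref{eq:trace} gives $\sum_{i\le p}r_{i,[p]}(t)\Ind_{B_i}\ge L/2$. Lemma~\ref{lem:ridge}, applied to the first $p$ rows, gives $\norm{r_{i,[p]}(t)}_{L^2}\le CL/p$. By the Markov and Cauchy--Schwarz inequalities,
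\begin{equation}\label{eq:ellupper}
\Pr\bigl(\ell_{[p]}(t)>L\bigr)\le\frac2L\cdot p\cdot\frac{CL}{p}\cdot L^{-6}\le CL^{-6}.
\end{equation}

Let $\phi(x):=|x|\wedge1$. By~\eqref{eq:A1} for rank one, there is $c_0\in(0,1]$ such that $\E\phi(v^\top z)\ge c_0$ for all unit vectors $v$. Put $\eta:=c_0^2/512$ and take $L:=\lfloor\eta m\rfloor$. We may assume that $L\ge1$, since the lemma is trivial for bounded $m$. Condition on $z_1,\dots,z_p$ with $\ell_{[p]}(t)\le L$, and let
\[
\mathcal V:=\{v:\norm{v}_2=1,\ v^\top S_{[p]}v\le t\}.
\]
Let $y:=\sum_{j>p}\epsilon_jz_j$, where the $\epsilon_j$ are independent random signs, so that $\E(yy^\top)=mI$. Each $v\in\mathcal V$ satisfies $v^\top(S_{[p]}+tI)v\le2t$, and hence
\[
\E\sup_{v\in\mathcal V}|v^\top y|\le\bigl\{2t\,\E\,y^\top(S_{[p]}+tI)^{-1}y\bigr\}^{1/2}\le(2mL)^{1/2}\le\frac{c_0m}{16}.
\]
The symmetrisation and contraction inequalities now give
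\[
\E\sup_{v\in\mathcal V}\Bigl|\sum_{j>p}\bigl\{\phi(v^\top z_j)-\E\phi(v^\top z)\bigr\}\Bigr|\le\frac{c_0m}{4}.
\]
By the bounded differences inequality, this supremum is at most $c_0m/2$ with probability at least $1-e^{-c_0^2m/8}$. On that event, every $v\in\mathcal V$ satisfies
\[
v^\top Sv\ge\frac1m\Bigl(\sum_{j>p}\phi(v^\top z_j)\Bigr)^2\ge\frac{c_0^2m}{4}\ge t.
\]
Unit vectors outside $\mathcal V$ satisfy $v^\top Sv>t$ by definition. Thus $S\succeq tI$, and so $\tr(S^{-1})\le2\ell(t)/t\le2L/t$. Together with~\eqref{eq:ellupper}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leverage}]
Lemma~\ref{lem:ridge} with $L=m$ gives $\norm{nr_i}_{L^6}\le Cm$. For the other two bounds, we compare the first two rows and then average.

Let $r_i^0:=(I_n-P_0)_{ii}=h_i+r_i$. The first $p_0$ coordinates of $z$ satisfy the same assumptions as $z$, so every bound for $(r_i,m)$ also holds for $(r_i^0,N)$. When $p_0=0$ this is trivial, because $r_i^0=1$ and $N=n$.

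Let $G_i:=S_{[n]\setminus\{i\}}^{-1}$ when it exists. For a large constant $C_1$, put $\gamma:=C_1n/m^2$, and let $\mathcal E_i$ be the event that $G_i$ exists, $\norm{G_i}_{\mathrm{op}}\le\gamma$ and $\tr G_i\le\gamma m$. This event is independent of $z_i$. Let $\mathcal E$ be the intersection of $\mathcal E_1\cap\mathcal E_2$ with $\{r_1,r_2\le C_1m/n\}$ and, if $q\le m$, with $\{r_1^0,r_2^0\le C_1m/n\}$. Lemmas~\ref{lem:ridge} and~\ref{lem:least} give $\Pr(\mathcal E^c)\le Cm^{-6}$, which is trivial when $m=1$. By H\"older's inequality, any random variable $T$ satisfies
\begin{equation}\label{eq:offE}
\norm{T\Ind_{\mathcal E^c}}_{L^3}\le\frac Cm\norm{T}_{L^6}.
\end{equation}

\medskip\noindent\emph{The bound for $r_i$.} On $\mathcal E$, for $i\in\{1,2\}$, we have $r_i=1/(1+u_i)$ with $u_i:=z_i^\top G_iz_i$. The matrix $G_i-S^{-1}$ has rank at most one and lies between $0$ and $G_i$, so $|\tr G_1-\tr G_2|\le\gamma$. Lemma~\ref{lem:matrices}(b), applied conditionally to $G_i/\gamma$, gives $\norm{(u_i-\tr G_i)\Ind_{\mathcal E_i}}_{L^s}\le\gamma w(m)$. Since $r_1-r_2=r_1r_2(u_2-u_1)$ on $\mathcal E$,
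\begin{equation}\label{eq:rdiff}
\norm{(r_1-r_2)\Ind_{\mathcal E}}_{L^s}\le\Bigl(\frac{C_1m}{n}\Bigr)^2\cdot3\gamma w(m)\le\frac{Cw(m)}{n}.
\end{equation}
By~\eqref{eq:offE}, the same bound holds without the indicator. Now write
\begin{equation}\label{eq:centre}
nr_1-m=\sum_{j=1}^n(r_1-r_j)+\Bigl(\sum_{j=1}^nr_j-m\Bigr).
\end{equation}
By exchangeability, the first sum has $L^s$ norm at most $Cw(m)$. The second term vanishes on $\mathcal E$, where $X$ has full rank, and has $L^6$ norm at most $Cm$. By~\eqref{eq:offE}, its $L^s$ norm is at most $C$. Thus $\norm{nr_1-m}_{L^s}\le Cw(m)$.

\medskip\noindent\emph{The bound for $h_i$.} If $q>m$, use $nh_1-q=(nr_1^0-N)-(nr_1-m)$ and $w(m)\le w(N)\le2w(q)$. Suppose then that $q\le m$. On $\mathcal E_i$, let $G_i^0$ be the inverse of the leading $p_0\times p_0$ block of $S_{[n]\setminus\{i\}}$, padded with zeros to size $p\times p$. By block inversion, $G_i':=G_i-G_i^0$ has rank $q$ and $0\preceq G_i'\preceq G_i$. In particular, $\tr G_i'\le\gamma q$. With $v_i:=z_i^\top G_i'z_i$, we have
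\begin{equation}\label{eq:hrep}
r_i^0=\frac{1}{1+u_i-v_i}\qquad\text{and}\qquad h_i=r_ir_i^0v_i.
\end{equation}
As $0\preceq G_i^0\preceq G_i$, the argument above gives $|\tr G_1^0-\tr G_2^0|\le\gamma$ on $\mathcal E$, and shows that~\eqref{eq:rdiff} also holds for $r_1^0-r_2^0$. Hence $|\tr G_1'-\tr G_2'|\le2\gamma$ on $\mathcal E$, and on this event
\[
|h_1-h_2|\le\frac{Cm^2}{n^2}\Bigl(2\gamma+\sum_{i=1}^2|v_i-\tr G_i'|\Bigr)+\frac{C\gamma qm}{n}\bigl(|r_1-r_2|+|r_1^0-r_2^0|\bigr).
\]
Lemma~\ref{lem:matrices}(b) gives $\norm{(v_i-\tr G_i')\Ind_{\mathcal E_i}}_{L^s}\le\gamma w(q)$. Therefore
\[
\norm{(h_1-h_2)\Ind_{\mathcal E}}_{L^s}\le\frac Cn\Bigl\{w(q)+\frac qm\,w(m)\Bigr\}\le\frac{Cw(q)}{n}.
\]
Since $\norm{h_j}_{L^6}\le\norm{r_j^0}_{L^6}\le Cm/n$, we can remove the indicator by~\eqref{eq:offE} and centre as in~\eqref{eq:centre}. This yields $\norm{nh_1-q}_{L^s}\le Cw(q)$.

Finally, \eqref{eq:thetabound} follows from~\eqref{eq:theta}, because $qm/N\le k$ and $w(L)/L$ is non-increasing.
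\end{proof}

\subsection{Proofs of the positive results in Section~\ref{sec:random}}

\begin{proof}[Proof of Theorems~\ref{thm:random}(a) and~\ref{thm:logconcave}]
In the log-concave case, it suffices to treat an arbitrary sequence of dimensions and designs. There we change $\Gamma$ so that $Z_i$ is centred and isotropic, and set $(a,b):=(4,2)$, for which $\rho_{a,b}=1$.

In either case, $(1,Z_i)$ is isotropic. Write $\Gamma\Gamma^\top=\Lambda\Lambda^\top$ with $\Lambda$ lower triangular. Replacing $X_i$ by $z_i:=\Lambda^{-1}X_i$ changes neither $P$ nor $P_0$. Since $\Lambda^{-1}\Gamma$ has orthonormal rows, $z_i$ is isotropic and inherits the conclusions of Lemma~\ref{lem:product} or Lemma~\ref{lem:logconcave}. Thus Theorem~\ref{thm:leverage} applies with $s=a/2$ and $w(L)=CL^{1/s}$. By passing to subsequences, we may assume that each of $q$ and $m$ is constant or tends to infinity.

\medskip\noindent\emph{Case 1: $N$ is constant.} Write $I_n-P_0=QQ^\top$, where $Q$ is $n\times N$ with orthonormal columns, the first $q$ of which span the range of $P-P_0$. The squared row norms of $Q$ are the $r_i^0$, and $\E\sum_i(r_i^0)^2\le CN^2/n\to0$. For any deterministic sequence of designs with $\max_ir_i^0\to0$, the Lindeberg--Feller theorem shows that $Q^\top\varepsilon$ converges in distribution to a standard Gaussian vector. Then $\Delta(X,\nu)\to0$ by the continuous mapping theorem and P\'olya's theorem. Hence $\E\Delta(X,\nu)\to0$.

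\medskip\noindent\emph{Case 2: $N\to\infty$.} By~\eqref{eq:thetabound}, $\E|k^{1/2}\theta_1|^s\le Ckn^{-s}$. Use Jensen's inequality for $1\le u\le s$, and the bound $|k^{1/2}\theta_1|\le1$ for $s<u\le2$, to obtain
\begin{equation}\label{eq:moments}
\E\sum_{i=1}^n|\theta_i|^u\le Cnk^{-u/2}(kn^{-s})^{1\wedge(u/s)}.
\end{equation}
For $u=b/2$, the right-hand side is $C\rho_{a,b}(n,k)$. By~\eqref{eq:sandwich}, $M_b(\theta)\Ind_{\{\rank X=p\}}$ is therefore bounded in probability.

We next show that $\E\norm{\theta}_2^2\to0$. If $a>2$, then~\eqref{eq:moments} with $u=2$ gives the bound $Cn^{1-a/2}$. If $a=2$, there are three possibilities.
\begin{itemize}
\item Suppose that $k\to\infty$. By Lemma~\ref{lem:product}(a), condition~\eqref{eq:A2} holds with $s=1$ and $w(L):=\inf_{\eta>0}(\eta L+C_\eta L^{1/2})$, which is $o(L)$. Hence $\E\norm{\theta}_2^2\le nk^{-1/2}\E|\theta_1|\le Cw(k)/k\to0$.
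\item Suppose that $m$ is constant and $q\to\infty$. Since $\sum_ih_i^2\le q$, we have $\norm{\theta}_2^2\le2m/q+2\sum_ir_i^2$. The last sum has mean at most $Cm^2/n$.
\item Suppose that $q$ is constant and $m\to\infty$. Then $\norm{\theta}_2^2\le2\sum_ih_i^2+2qm^{-2}\sum_ir_i^2$, and the second term has mean at most $Cq/n$. By~\eqref{eq:offE}, $\E(h_1^2\Ind_{\mathcal E^c})\le Cn^{-2}$. By~\eqref{eq:hrep}, $h_1\Ind_{\mathcal E}\le Cz_1^\top Az_1/n$, where $A:=\gamma^{-1}G_1'\Ind_{\mathcal E_1}$ is independent of $z_1$ and satisfies $0\preceq A\preceq I$ and $\tr A\le q$. Decompose $z_1^\top Az_1$ as in Lemma~\ref{lem:product}(a). Since $h_1\le1$,
\[
n\E(h_1^2\Ind_{\mathcal E})\le C\,\E|T_1|+\frac Cn\E(q+|T_2|)^2\le C\eta q+\frac{CC_\eta^2q^2}{n}.
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{itemize}

Choose $\delta_n\to0$ with $\Pr(\norm{\theta}_2>\delta_n)\to0$. For each fixed $M$, consider the supremum of $\Delta(\cdot,\nu)$ over full-rank designs with $\norm{\theta}_2\le\delta_n$ and $M_b(\theta)\le M$. It tends to zero, by Theorem~\ref{thm:fixed} applied to a sequence of near-maximisers. Since $\Delta\le1$, letting $M\to\infty$ gives $\E\Delta(X,\nu)\to0$.
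\end{proof}

\subsection{Proofs of the converse results in Section~\ref{sec:random}}

\begin{proof}[Proof of Theorem~\ref{thm:random}(b)]
There is $\delta>0$ such that $m\ge\delta n$, and hence $\delta q\le k\le q$, for large $n$. Constants in this proof may depend on $\delta$. Pass to a subsequence along which $\rho:=\rho_{a,b}(n,q)\to\infty$. Then $q\to\infty$, because $\rho\le q^{1/2}$. Also $a,b<4$, because otherwise $\rho\le1$.

\medskip\noindent\emph{Step 1: the two laws.} Let $x:=q^{1/a}$ if $b\le a$, and $x:=n^{1/2}$ if $a<b$. Put $\tau:=x^2/(nq^{1/2})$ and $y:=\tau^{-1/2}$. In both cases $x,y\to\infty$ and
\begin{equation}\label{eq:xy}
x^2\le n,\qquad q\le x^a,\qquad nq\,x^{-a}y^{-b}=\rho.
\end{equation}
Let $\eta_j:=2^{-j-2}$ and $n_0=x_0=y_0:=1$. Choose $n_1<n_2<\cdots$ so that the corresponding values $x_j,y_j,\rho_j$ satisfy
\[
x_j\wedge y_j\ge2\max(x_{j-1},y_{j-1},n_{j-1}),\qquad\eta_jx_j^{4-a}\ge x_{j-1}^4,\qquad\eta_j^2\rho_j\ge j.
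\]
Let $\mu$ be the symmetric law with mass $\pi_j:=\eta_jx_j^{-a}$ on $\{\pm x_j\}$ for each $j\ge1$, and with its remaining mass on $\{\pm1\}$. Define $\nu$ in the same way, with mass $\omega_j:=\eta_jy_j^{-b}$ on $\{\pm y_j\}$. Their absolute moments of orders $a$ and $b$ respectively are at most $5/4$, and their variances lie in $[1,5/4]$. Rescaling them to unit variance does not change $\F$, so we work with them as they stand.

From now on, $n=n_j$ and $j\to\infty$. For $l>j$ we have $\pi_l,\omega_l\le\eta_l/n^2$. So with probability tending to one, no entry of $X$ exceeds $x_j$ in modulus and no error exceeds $y_j$. At stage $j$, we may therefore move the mass of all higher levels to $\{\pm1\}$. We do so, and drop the index $j$. Then $\E X_{11}^4\le2\pi x^4$ and $\E X_{11}^6\le2\pi x^6$. With $R:=nq\pi$, \eqref{eq:xy} gives
\begin{equation}\label{eq:scales}
q\pi\le\eta\to0,\qquad\pi x^4/n\le\eta\to0,\qquad R\omega=\eta^2\rho\to\infty.
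\end{equation}

\medskip\noindent\emph{Step 2: upper bounds on $\theta$.} The standardised entries satisfy the hypothesis of Lemma~\ref{lem:product}(c) with $T=3/2$, so~\eqref{eq:A1} holds with $K$ not depending on $j$. For a vector $z$ of independent copies of a standardised variable $Z$, and a projection $\Pi$ of rank $L$, Lemma~B.26 of \citet{baisilverstein} states that
\[
\E\bigl|\,\norm{\Pi z}_2^2-L\,\bigr|^s\le C_s\bigl\{(L\,\E Z^4)^{s/2}+L\,\E|Z|^{2s}\bigr\}.
\]
Hence, for $s\in\{2,3\}$, condition~\eqref{eq:A2} holds with $w(L)=Cx^2\{(\pi L)^{1/2}+(\pi L)^{1/s}\}$. Theorem~\ref{thm:leverage} yields
\begin{equation}\label{eq:thetaupper}
\E|\theta_1|^s\le Cq\pi\tau^s\quad(s=2,3),\qquad\E(r_1-m/n)^2\le C\pi x^4/n.
\end{equation}
In particular, $\theta_1=o_{\Pr}(\tau)$, and $r_1\ge\delta/2$ with probability tending to one.

\medskip\noindent\emph{Step 3: a lower bound on $\norm{\theta}_2$.} Form $X'$ from $X$ by replacing $X_{1p}$ with $\pm x$, using an independent random sign. Then $X'$ has the law of $X$ given $|X_{1p}|=x$. Primes will denote quantities computed from $X'$. Let $G:=(\sum_{i>1}X_iX_i^\top)^{-1}$. By Lemma~\ref{lem:least}, Chebyshev's inequality and~\eqref{eq:scales}, with probability tending to one $G$ exists and
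\[
\norm{G}_{\mathrm{op}}\le\frac Cn,\qquad G_{pp}\ge\Bigl(\sum_{i>1}X_{ip}^2\Bigr)^{-1}\ge\frac1{2n}.
\]
Let $v$ be $X_1$ with its last entry set to zero. It is independent of $G$, so $(Gv)_p=O_{\Pr}(1/n)$. Since $X_{1p}=O_{\Pr}(1)$ and $x\to\infty$, with probability tending to one
\[
\frac1{r_1'}-\frac1{r_1}=(x^2-X_{1p}^2)G_{pp}+2(X_{1p}'-X_{1p})(Gv)_p\ge\frac{x^2}{3n}.
\]
When also $r_1\ge\delta/2$, this gives $r_1-r_1'\ge cx^2/n$, because $x^2\le n$. Now
\[
\theta_1=\Bigl(\frac{N}{qm}\Bigr)^{1/2}\Bigl(\frac mNr_1^0-r_1\Bigr),
\]
and $r_1^0$ is the same for $X$ and $X'$. Thus $\theta_1'-\theta_1\ge c\tau$ with probability tending to one. By Step~2, there is $c_1>0$ such that
\[
\Pr\bigl(\theta_1<c_1\tau\bigm||X_{1p}|=x\bigr)\to0.
\]

Let $J$ be the set of rows that have an entry of modulus $x$ in the last $q$ columns. Then $|J|$ is binomial with mean $(1+o(1))R\to\infty$. By symmetry and a union bound, the expected number of $i\in J$ with $\theta_i<c_1\tau$ is $o(R)$. Hence, with probability tending to one,
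\begin{equation}\label{eq:thetalower}
\norm{\theta}_2^2\ge c_1^2R\tau^2/2.
\end{equation}

\medskip\noindent\emph{Step 4: the rejection probability.} By Lemma~\ref{lem:least}, we may restrict to the event that $X$ has full rank. In the notation of Section~\ref{sec:prooffixed}, we then have $D(\varepsilon)=\sum_i\theta_i(\varepsilon_i^2-\E\varepsilon_1^2)$. Here $|\varepsilon_i^2-\E\varepsilon_1^2|\le y^2$ and $\Var(\varepsilon_1^2)\ge\omega y^4/4$. By~\eqref{eq:thetalower} and $\tau y^2=1$, the conditional variance $s_n^2:=\Var(D(\varepsilon)\,|\,X)$ is at least $cR\omega$ with probability tending to one, and so diverges. By~\eqref{eq:thetaupper} and~\eqref{eq:thetalower}, the conditional Lyapunov ratio is at most
\[
\frac{y^2\sum_i|\theta_i|^3}{\norm{\theta}_2^3\Var(\varepsilon_1^2)^{1/2}}=O_{\Pr}\bigl((R\omega)^{-1/2}\bigr)=o_{\Pr}(1).
\]
The Berry--Esseen theorem now shows that $D(\varepsilon)/s_n$ converges in distribution to $N(0,1)$. By~\eqref{eq:decomp}, the test rejects if and only if $D(\varepsilon)>u_\alpha\hat\sigma^2-W(\varepsilon)$, where $u_\alpha$ is the upper $\alpha$-quantile of $U^*$. The right-hand side is $O_{\Pr}(1)$, since $U^*$ is tight and $\E\hat\sigma^2$ and $\E W(\varepsilon)^2$ are bounded. The rejection probability therefore tends to $1/2$.
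\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The exponent of $k$ in~\eqref{eq:rho} is non-negative, so $\rho_{a,b}(n,k)\le\rho_{a,b}(n,n)=n^{\kappa}$, where
\[
\kappa=\max\Bigl(1+\frac ba-\frac{3b}4,\ 2-\frac a2-\frac b4\Bigr).
\]
Condition~\eqref{eq:region} says that $\kappa\le0$. If it holds, apply Theorem~\ref{thm:random}(a) to dimensions and designs that nearly attain the supremum. If it fails, apply Theorem~\ref{thm:random}(b) with $p_0=0$ and $p=\lfloor n/2\rfloor$, and use~\eqref{eq:size} and Lemma~\ref{lem:least}.
\end{proof}

\subsection{Auxiliary results and proofs}

We begin with a sufficient condition for~\eqref{eq:A1}. Suppose that a random vector $\zeta$ satisfies
\begin{equation}\label{eq:twoconditions}
\Pr\bigl(\norm{\Pi\zeta}_2^2\le c_2L\bigr)\le(C_2/L)^{12},\qquad\Pr\bigl((v^\top\zeta)^2>c_2\bigr)\ge c_2
\end{equation}
for all projections $\Pi$ of rank $L\ge1$ and all unit vectors $v$. Then~\eqref{eq:A1} holds with $K$ depending only on $c_2$ and $C_2$. Indeed, if $K\ge\max(1/c_2,2C_2)$, then the first bound implies~\eqref{eq:A1} for $L\ge2C_2$. The second bound covers the remaining ranks once $K$ is large enough.

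\begin{lemma}\label{lem:product}
Let $\zeta=(\zeta_0,\zeta_1,\dots,\zeta_d)$, where $\zeta_0=1$ and $\zeta_1,\dots,\zeta_d$ are independent with law $\mu\in\M_2$.
\begin{enumerate}[label=(\alph*)]
\item For every $\eta>0$ there is $C_\eta\ge1$, depending only on $\eta$ and $\mu$, such that whenever $0\preceq A\preceq I$, we can write $\zeta^\top A\zeta=\tr A+T_1+T_2$ with $\E|T_1|\le\eta\tr A$ and $\E T_2^2\le C_\eta^2\tr A$.
\item If $\mu\in\M_a$ with $a\in[2,4]$, then~\eqref{eq:A2} holds with $s=a/2$ and $w(L)=CL^{1/s}$, where $C$ depends only on $a$ and $\mu$.
\item Let $T\ge1$ be such that $\Pr(|\zeta_1|\le T)\ge1/2$ and $\Var(\zeta_1\,|\,|\zeta_1|\le T)\ge T^{-2}$, as is true for all large $T$. Then~\eqref{eq:A1} holds with $K$ depending only on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\zeta^\top A\zeta-\tr A=\sum_{j\ge1}A_{jj}(\zeta_j^2-1)+\sum_{i\ne j}A_{ij}\zeta_i\zeta_j.
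\]
The products $\zeta_i\zeta_j$ with $0\le i<j$ are orthonormal, so the second sum has second moment at most $2\tr A$. For (a), split $\zeta_j^2-1$ into a centred variable of $L^1$ norm at most $\eta$ and a bounded centred variable. Let $T_1$ collect the former parts, and $T_2$ everything else. For (b), use the inequality $\E|\sum_jU_j|^s\le2\sum_j\E|U_j|^s$, valid for independent centred variables and $s\in[1,2]$ \citep{vonbahr}, together with $\sum_jA_{jj}^s\le\tr A$.

For (c), we verify~\eqref{eq:twoconditions} with constants depending only on $T$. Let $J:=\{j\ge1:|\zeta_j|\le T\}$, and condition on $J$ and $(\zeta_j)_{j\notin J}$. The remaining coordinates are independent and bounded by $T$, with variances at least $T^{-2}$. The function $f:=\norm{\Pi\zeta}_2$ is convex and $1$-Lipschitz in them. By the convex concentration inequality of \citet{talagrand}, it deviates from its conditional median by more than $u$ with probability at most $4e^{-u^2/(16T^2)}$. Its conditional second moment is at least $T^{-2}\sum_{j\in J}\Pi_{jj}$, so that median is at least $T^{-1}(\sum_{j\in J}\Pi_{jj})^{1/2}-8T$. For $L\ge4$, Hoeffding's inequality gives $\sum_{j\in J}\Pi_{jj}\ge L/4$ with probability at least $1-e^{-L/32}$. Thus $\Pr(f^2\le cL)\le Ce^{-cL}$, which implies the first bound in~\eqref{eq:twoconditions}.

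Now let $v$ be a unit vector. If $1-v_0^2\le1/16$, then Chebyshev's inequality gives $\Pr(|v^\top\zeta|\ge2/5)\ge3/4$. Otherwise, $\sum_{j\in J}v_j^2\ge1/64$ with probability at least $1/3$. On this event, $v^\top\zeta$ has conditional second moment at least $1/(64T^2)$, and its conditional fourth moment is at most $C$ times the square of the second. The Paley--Zygmund inequality gives the second bound in~\eqref{eq:twoconditions}.
\end{proof}

\begin{lemma}\label{lem:logconcave}
Let $\zeta=(1,Z)$, where $Z$ is centred, isotropic and log-concave. Then~\eqref{eq:A1} and~\eqref{eq:A2} hold with $s=2$, $w(L)=CL^{1/2}$ and universal constants $K,C$.
\end{lemma}

\begin{proof}
Every centred isotropic log-concave vector $Z'$ in $\R^L$ satisfies
\[
\Var(\norm{Z'}_2^2)\le CL\qquad\text{and}\qquad\Pr(\norm{Z'}_2^2\le L/4)\le Ce^{-cL^{1/2}},
\]
by \citet[Theorem~1.1]{klartag} and \citet{guedon} respectively. Orthogonal marginals of $Z$ are again of this type. The first inequality with $L=1$ shows that $\E(v^\top\zeta)^4\le C$ for unit vectors $v$, so the Paley--Zygmund inequality gives the second bound in~\eqref{eq:twoconditions}. Any projection of rank $L$ can be written as $\Pi'+vv^\top$, where $v$ is a unit vector and $\Pi'$ projects onto an $(L-1)$-dimensional subspace orthogonal to the constant coordinate. Applying the two inequalities to $\Pi'\zeta$ gives~\eqref{eq:A2} and the first bound in~\eqref{eq:twoconditions}.
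\end{proof}

\end{document}
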